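\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cs}{\mathbb C^*}
\newcommand{\eL}{\mathbb L}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\wW}{\widetilde W}
\newcommand{\wF}{\widetilde F}
\newcommand{\wV}{\widetilde V}
\newcommand{\wPsi}{\widetilde\Psi}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}

\title[Skeleta for arbitrary Newton polytopes]{Lagrangian skeleta of complete intersections\\ with arbitrary Newton polytopes}
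\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko\v{z}evnikov computed the Lagrangian skeleton of a complete intersection in $(\Cs)^n$ whose Newton polytopes form an irreducible nef partition. We remove this hypothesis. For arbitrary Newton polytopes and codimension $r$, we find a skeleton consisting of a compact part, given by a closed formula, and Lagrangians $(S^1)^d\times\R^{n-r-d}$ indexed by certain cells of the tropicalisation. We determine when the compact part is the whole skeleton. Apart from nef partitions, this can be arranged for all complete intersections in projective space. A variant involving real hyperplane arrangements gives a closed formula whenever the equations share a Newton polytope.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{skeleton} of a Liouville domain is the set of points whose forward Liouville trajectory never leaves the domain. When it is Lagrangian and sufficiently explicit, it gives access to the wrapped Fukaya category through microlocal sheaves \cite{GPS}. A smooth affine variety has a Liouville structure that is canonical up to deformation. The skeleton changes along deformations, so the task is to find one that can be written down.

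For hypersurfaces in $(\Cs)^n$, a topological skeleton was found in \cite{RSTZ}. Nadler \cite{Nadler} computed a Lagrangian skeleton of the pair of pants, and Gammage--Shende \cite{GS} and Zhou \cite{Zhou} did so for general hypersurfaces. The answer is the boundary of the Lagrangian $\eL_\Sigma$ of Fang--Liu--Treumann--Zaslow \cite{FLTZ}. In higher codimension, Ko\v{z}evnikov \cite{K} treated open Batyrev--Borisov complete intersections, whose Newton polytopes form an irreducible nef partition of a reflexive polytope. Their skeleton is the part of $\eL_\Sigma$ lying over a sphere of codimension $r$. In the remark after his main theorem, he asks whether arbitrary lattice polytopes containing the origin can be allowed.

We show that a Lagrangian of this form exists for all such polytopes, and that it is always the skeleton of a Liouville subdomain. It need not be the skeleton of the whole variety, and we determine the pieces that must be added.

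\subsection{Main results}
Let $M,N$ be dual lattices of rank $n$, and put $T=M_\R/2\pi M$. We use coordinates $(\theta,p)$ on $T^*T=T\times N_\R$, with Liouville form $\lambda=\langle p,d\theta\rangle$, and write $\theta_\alpha=\langle\alpha,\theta\rangle$. Fix $1\le r\le n$. A \emph{system} consists of:
\begin{itemize}
\item a finite family $A$ of non-zero vectors in $N$, possibly with repetitions, whose convex hull contains $0$ in its interior;
\item vectors $B_\alpha\in\R^r$ ($\alpha\in A$) spanning $\R^r$, and a vector $b\in\R^r$ lying in no proper subspace spanned by some of them;
\item real numbers $h_\alpha>0$ that are linearly independent over $\mathbb Q$.
\end{itemize}
For $\beta>0$, it defines
\[
Z_\beta=\Big\{z\in M_{\Cs}:\ \sum_{\alpha\in A}B_\alpha x_\alpha(z)=b\Big\},\qquad x_\alpha(z)=e^{-\beta h_\alpha}z^\alpha .
\]
We call $\alpha$ \emph{auxiliary} if $B_\alpha=0$. Auxiliary elements do not change $Z_\beta$, so the condition on the convex hull is no restriction.

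A system is \emph{split} if $b=(1,\dots,1)$ and every non-zero $B_\alpha$ is a standard basis vector. Its equations then read $\sum_{\alpha\in A_j}x_\alpha=1$, for disjoint subfamilies $A_1,\dots,A_r$. Their Newton polytopes $P_j=\conv(A_j\cup\{0\})$ can be any lattice polytopes of positive dimension containing $0$. For large $\beta$, the variety $Z_\beta$ is deformation equivalent to the general complete intersection with these polytopes (Remark \ref{rem:general}).

Put $l_\alpha(u)=\langle\alpha,u\rangle-h_\alpha$ and $C_0=\{u\in M_\R: l_\alpha(u)\le0\text{ for all }\alpha\}$. The outward normal fan $\Sigma$ of this polytope is simplicial, and we identify each cone with its set of generators in $A$. The tropicalisation $\Pi\subset M_\R$ of $Z_\beta$ is a union of relatively open cells $C$, each with a multiplicity $n_C$ (Section \ref{sec:trop}).

\begin{definition}
A cell of $\Pi$ is \emph{inner} if its closure meets $C_0$, and \emph{outer} otherwise. The system is \emph{star-shaped} if all cells are inner.
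\end{definition}

In Section \ref{sec:tailor}, we define smooth functions $m_\alpha\ge0$ on $N_\R$ that approximate the piecewise linear coordinates of $\Sigma$. The \emph{tailored complete intersection} is
\[
\wZ=\Big\{(\theta,p)\in T^*T:\ \sum_{\alpha\in A}B_\alpha\, m_\alpha(p)e^{i\theta_\alpha}=b\Big\}.
\]
For $\sigma\in\Sigma$ and $s\in\{\pm1\}^\sigma$, we call $(\sigma,s)$ \emph{bounded} if the chamber
\[
\Big\{x\in\R^\sigma:\ \sum_{\alpha\in\sigma} B_\alpha x_\alpha=b,\ s_\alpha x_\alpha>0\text{ for all }\alpha\in\sigma\Big\}
\]
is non-empty and bounded. Finally, set
\begin{equation}\label{eq:Lambda}
\eL_{\sigma,s}=\{\theta: e^{i\theta_\alpha}=s_\alpha\text{ for all }\alpha\in\sigma\}\times\sigma,
\qquad
\Lambda=\wZ\cap\bigcup_{(\sigma,s)\text{ bounded}}\eL_{\sigma,s}.
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
For every system and all sufficiently large $\beta$, the variety $Z_\beta$ is a smooth complete intersection and the following hold.
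\begin{enumerate}[(i)]
\item $(\wZ,\lambda)$ is a Liouville manifold of finite type. Its skeleton is the compact singular Lagrangian $\Lambda$.
\item The Liouville structure of the affine variety $Z_\beta$ can be deformed so that it has a subdomain completing to $\wZ$, and so that its skeleton is a disjoint union of $\Lambda$ and smooth Lagrangians:
\[
\Lambda\ \sqcup\ \bigsqcup_{C}\ \bigsqcup_{i=1}^{n_C}\ (S^1)^{\dim C}\times\R^{\,n-r-\dim C}.
\]
Here $C$ runs over the outer cells on which the strictly convex function $\Theta$ of \eqref{eq:Theta} has a critical point.
\item If the system is star-shaped, then $Z_\beta$ is Liouville deformation equivalent to $\wZ$, so it has skeleton $\Lambda$.
\end{enumerate}
\end{theorem}

For split systems, $\Lambda$ has the form found in \cite{K}. Let $\Sigma'\subset\Sigma$ be the subfan of cones without auxiliary generators. Write $\sigma^\perp=\{\theta\in T:e^{i\theta_\alpha}=1\text{ for all }\alpha\in\sigma\}$, a possibly disconnected group, and $\eL_{\Sigma'}=\bigcup_{\sigma\in\Sigma'}\sigma^\perp\times\sigma$. Call $\sigma\in\Sigma'$ \emph{transversal} if every $\sigma_j=\sigma\cap A_j$ is non-empty.

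\begin{theorem}\label{thm:split}
Consider a split system with arbitrary Newton polytopes $P_1,\dots,P_r$, and let $\beta$ be large.
\begin{enumerate}[(i)]
\item We have $\Lambda=(T\times\mathcal S)\cap\eL_{\Sigma'}$, where $\mathcal S\subset N_\R$ is the smooth $(n-r)$-manifold defined by $\sum_{\alpha\in A_j}m_\alpha=1$ for $j=1,\dots,r$.
\item $\Lambda$ has an open cover by sets $\Lambda(\sigma)$, anti-indexed by the transversal cones. Each $\Lambda(\sigma)$ is the product of a neighbourhood of the zero section in $\eL_{\Sigma'/\sigma}$ with $r$ open simplices.
\item If the $P_j$ together span $N_\R$, then $n_C\ge1$ for all $C$, and
\[
\chi(Z_\beta)-\chi(\Lambda)=(-1)^{n-r}\sum_{C\text{ outer vertex}}n_C .
\]
In this case $\Lambda$ is a skeleton of $Z_\beta$ if and only if the system is star-shaped.
\end{enumerate}
\end{theorem}

The choice of system is part of the problem, since one variety has many presentations.

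\begin{theorem}\label{thm:examples}
Each of the following varieties is Liouville deformation equivalent to $Z_\beta$ for a star-shaped system, and so has a skeleton given by \eqref{eq:Lambda}:
\begin{enumerate}[(i)]
\item a general open Batyrev--Borisov complete intersection, for any nef partition;
\item a general complete intersection of $r$ hypersurfaces with the same Newton polytope $P$, for any $P$ and $r$;
\item a general complete intersection of any multidegree $(d_1,\dots,d_r)$ in $\mathbb P^n$, with the coordinate hyperplanes removed.
\end{enumerate}
In cases (i) and (iii) the system is split.
\end{theorem}

\begin{example}
Let $P_1=P_2=\conv(0,e_1,e_2,e_3)$, so that $Z_\beta$ is a sphere with four punctures. For a split system, $\Pi$ is a tree with two vertices. A vertex lying in $C_0$ must be the apex of the orthant cut out by the non-auxiliary inequalities. So there is an outer vertex for every $h$, and the formula of \cite{K} does not extend to these polytopes as it stands.

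Now take $e_1,e_2,e_3$ once each, with general $B_\alpha\in\R^2$ and $b$. The real line $\sum B_\alpha x_\alpha=b$ crosses three coordinate planes and has two bounded chambers. Thus $\Lambda$ is a chain of three circles joined by two segments, and it is the whole skeleton.
\end{example}

\begin{remark}
Ideally, one would have a closed formula for the entire skeleton for every tuple of polytopes. We fall short of this. The outer pieces in Theorem \ref{thm:main}(ii) are stable manifolds of Morse--Bott tori. We determine their number and diffeomorphism types, but give no formula for how they are attached. We also do not address the applications to mirror symmetry in \cite{K}.
\end{remark}

\subsection{Relations to existing work}
Theorem \ref{thm:examples}(ii) with $r=1$ is the setting of \cite{GS,Zhou}, and Theorem \ref{thm:examples}(i) with an irreducible nef partition is that of \cite{K}. Morimura--Sibilla--Zhou \cite{MSZ} study Fukaya categories of arbitrary complete intersections by a gluing method that avoids computing a global skeleton. Systems of our linear form are studied from the viewpoint of Newton polytopes by Esterov \cite{Esterov}.

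Cutting off small monomials is the tailoring method of Mikhalkin \cite{Mikh} and Abouzaid \cite{Abou}. The comparison of tailored and algebraic Liouville structures is discussed in \cite[Appendix B]{GHHPS} and \cite{HS}; we prove directly the version we need. The functions $m_\alpha$ are essentially those used in \cite[Appendix B]{K} to smooth certain commuting scaling flows. The new step is to use them as the absolute values of the monomials. The monomials then Poisson commute, and the Liouville flow can be computed exactly. The role of bounded chambers follows Varchenko's analysis of master functions \cite{Var}, and $\Lambda$ resembles a Salvetti complex \cite{Sal}.

\subsection{Summary of the paper}
Section \ref{sec:trop} describes limits of $Z_\beta$ as $\beta\to\infty$. Sections \ref{sec:tailor} and \ref{sec:skeleton} construct $\wZ$ and compute its skeleton. In Section \ref{sec:potentials}, we choose one K\"ahler potential for which a part of $Z_\beta$ converges to $\wZ$, and another that controls the rest of $Z_\beta$. This proves the main theorem. Section \ref{sec:combi} contains the proofs of Theorems \ref{thm:split} and \ref{thm:examples}.

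\section{Tropical geometry}\label{sec:trop}

In this section, we define the cells of $\Pi$ and relate them to sequences of points of $Z_\beta$. See \cite{MS} for background.

Put $E=A\sqcup\{0\}$, where $0$ has exponent zero, $B_0=-b$, $x_0=1$ and $l_0=0$. Let $K\subset\C^E$ be the kernel of $y\mapsto\sum B_\alpha y_\alpha$, and let $\iota(v)=(\langle\alpha,v\rangle)_{\alpha\in E}$. Then $Z_\beta=\{z:x(z)\in K\}$, and $\log|x(z)|=\beta l(u)$ for $u=\beta^{-1}\log|z|$. We identify all tangent spaces of $M_{\Cs}$ with $M_\C$, and measure them with a fixed Euclidean norm.

The independence of the $h_\alpha$ has two consequences. First, the exponents $\alpha\in A$ with $l_\alpha(u)=0$ at a given point are linearly independent, so $C_0$ is simple. Second, if a rational subspace $F\subset\R^E$ contains $\mathbf 1=(1,\dots,1)$ and meets $l(M_\R)$, then
\begin{equation}\label{eq:generic}
\iota(M_\R)+F=\R^E .
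\end{equation}
In both cases, a failure would produce an integer relation among the $h_\alpha$.

\subsection{Cells}
For $w\in\R^E$, let $\ini_wK=\lim_{\beta\to\infty}e^{-\beta w}K$ in the Grassmannian. Multiplication by $e^{-\beta w}$ rescales the Pl\"ucker coordinate with index $I$ by $\exp(-\beta\sum_{\alpha\in I}w_\alpha)$. Hence the vectors $w$ with a given initial space form a relatively open rational polyhedral cone, whose span $F$ contains $\mathbf 1$. The initial space is invariant under $\exp(F\otimes\C)$. The convergence is exponentially fast, uniformly on compact subsets of the cone.

The \emph{pattern} of $w$ is the ordered partition $E_1,\dots,E_m$ of $E$ into level sets of $w$, by decreasing value. Write $E_{<i}=E_1\cup\dots\cup E_{i-1}$.

\begin{lemma}\label{lem:initial}
If $w$ has pattern $E_1,\dots,E_m$, then
\[
\ini_wK=\bigoplus_i\Big\{y\in\C^{E_i}:\sum B_\alpha y_\alpha\in\spn_\C(B_\gamma:\gamma\in E_{<i})\Big\}.
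\]
Moreover, $e^{-w_k}K\to\ini_wK$ for any sequence $w_k$ with this pattern in which the gaps between distinct values tend to infinity.
\end{lemma}

\begin{proof}
For $y$ in the $i$-th summand, choose $y'\in\C^{E_{<i}}$ with $y+y'\in K$. Suitable multiples of $e^{-w_k}(y+y')$ converge to $y$. So every limit point of $e^{-w_k}K$ contains the direct sum, and both have dimension $|E|-r$.
\end{proof}

Let $\Pi$ be the set of $u\in M_\R$ for which $\ini_{l(u)}K$ meets $(\Cs)^E$. Its \emph{cells} are the classes of points with the same initial space. They are relatively open convex polyhedra. For a cell $C$, write $K_C$ for the initial space and $TC\subset M_\R$ for the tangent space. Let $G_C\subset M_{\Cs}$ be the subtorus with Lie algebra $TC\otimes\C$. It preserves the \emph{initial variety}
\[
Z_C=\{y\in M_{\Cs}:(y^\alpha)_{\alpha\in E}\in K_C\},
\]
and we set $n_C=|\chi(Z_C/G_C)|$.

The variety $Z_C$ is cut out transversely. Indeed, let $F$ be the span of the cone containing $l(C)$. For $y\in Z_C$, invariance gives $(y^\alpha)^{-1}K_C\supset F\otimes\C$, and \eqref{eq:generic} applies.

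\subsection{Limits}
\begin{lemma}\label{lem:limit}
Let $\beta_k\to\infty$, $z_k\in Z_{\beta_k}$ and $u_k=\beta_k^{-1}\log|z_k|$. After passing to a subsequence, there are a cell $C$, points $u_k'\in C$ and $y\in Z_C$ such that:
\begin{enumerate}
\item $u_k'-u_k=O(\beta_k^{-1})$ and $e^{-\beta_ku_k'}z_k\to y$;
\item all $l(u'_k)$ have the same pattern, and $x_\gamma(z_k)/x_\alpha(z_k)\to0$ for $\alpha\in E_1$, $\gamma\notin E_1$;
\item $Z_{\beta_k}$ is cut out transversely at $z_k$, and $T_{z_k}Z_{\beta_k}\to T_yZ_C\supset TC$.
\end{enumerate}
In particular, $Z_\beta$ is a smooth complete intersection for all large $\beta$.
\end{lemma}

\begin{proof}
We may assume that every ratio $|x_\alpha(z_k)/x_\gamma(z_k)|$ converges in $[0,\infty]$. Sorting by order of magnitude gives an ordered partition $E_1,\dots,E_m$. Let $F$ be the space of vectors that are constant on each $E_i$.

The distance from $l(u_k)$ to $F$ is $O(\beta_k^{-1})$. So the affine space $l(M_\R)$ meets $F$, and there are $u_k'=u_k+O(\beta_k^{-1})$ with $l(u_k')\in F$. Since $\beta_kl(u'_k)=\log|x(z_k)|+O(1)$, these vectors eventually have pattern $E_1,\dots,E_m$, with gaps tending to infinity.

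The points $y_k=e^{-\beta_ku_k'}z_k$ stay in a compact set, so we may assume $y_k\to y$. They satisfy $(y_k^\alpha)\in e^{-\beta_kl(u_k')}K$. By Lemma \ref{lem:initial}, these spaces converge to the common initial space of the $l(u'_k)$, which therefore contains $(y^\alpha)$. Thus the $u_k'$ lie in one cell $C$, and $y\in Z_C$. Part (3) follows from transversality at $y$.
\end{proof}

\section{Tailoring}\label{sec:tailor}

In this section, we construct $\wZ$ and find its Liouville vector field.

\subsection{Smoothed coordinates}
Each $p\in N_\R$ can be written uniquely as $\sum p_\alpha\alpha$, with $p_\alpha\ge0$ and $\{\alpha:p_\alpha>0\}\in\Sigma$. The functions $p_\alpha$ are piecewise linear, and $p_\alpha\equiv0$ if $\alpha$ does not define a facet of $C_0$.

Fix $\epsilon>0$. Choose an even smooth probability density $\zeta$, supported in a ball on which every linear piece of every $p_\alpha$ has absolute value at most $\epsilon$. Put $q_\alpha=p_\alpha*\zeta\ge0$. We write $\partial_\alpha$ for the derivative in the direction $\alpha\in N_\R$, and $V=\langle p,\partial_p\rangle$ for the Liouville field of $T^*T$.

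\begin{lemma}\label{lem:q}
We have $\sum q_\alpha\alpha=p$, $|q_\alpha-p_\alpha|\le\epsilon$ and $|Vq_\alpha-q_\alpha|\le\epsilon$. Wherever $p_\alpha>\epsilon$, we have $\partial_\alpha q_\gamma=\delta_{\alpha\gamma}$ for all $\gamma\in A$.
\end{lemma}

\begin{proof}
The first identity holds because $\zeta$ is even. For $y\in\operatorname{supp}\zeta$, we have $|p_\alpha(p-y)-p_\alpha(p)|\le\epsilon$, which gives the second claim. The third follows by integrating $dp_\alpha|_{p-y}(p)=p_\alpha(p-y)+dp_\alpha|_{p-y}(y)$. If $p_\alpha(p)>\epsilon$, every cone containing such a point $p-y$ has $\alpha$ as a generator. Hence $\partial_\alpha p_\gamma=\delta_{\alpha\gamma}$ at $p-y$.
\end{proof}

Choose a smooth convex function $\mu\colon\R\to[0,\infty)$ that vanishes exactly on $(-\infty,3\epsilon]$ and equals $t-4\epsilon$ for $t\ge5\epsilon$. Define
\[
m_\alpha=\mu(q_\alpha),\qquad \xi_\alpha=m_\alpha e^{i\theta_\alpha},\qquad g_\alpha=\mu(q_\alpha)\mu'(q_\alpha),
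\]
\[
\wF=\sum B_\alpha\xi_\alpha,\qquad \wPsi=\sum m_\alpha .
\]
Thus $\wZ=\wF^{-1}(b)$, and $\wPsi$ is proper. Call $\alpha$ \emph{active} at a point if $m_\alpha>0$ there. This implies $p_\alpha>2\epsilon$, so the active elements form a face of every cone of $\Sigma$ containing $p$. Lemma \ref{lem:q} gives
\begin{equation}\label{eq:diagonal}
m_\alpha\,\partial_\alpha m_\gamma=g_\alpha\delta_{\alpha\gamma}\qquad\text{everywhere on }N_\R .
\end{equation}

\subsection{The Liouville field}
For a function $H$, let $X_H=H_p\,\partial_\theta-H_\theta\,\partial_p$ be its Hamiltonian field. Direct differentiation and \eqref{eq:diagonal} give
\begin{align*}
d\xi_\alpha(X_{\xi_\gamma})&=ie^{i(\theta_\alpha+\theta_\gamma)}(m_\alpha\partial_\alpha m_\gamma-m_\gamma\partial_\gamma m_\alpha)=0,\\
d\xi_\alpha(X_{\bar\xi_\gamma})&=ie^{i(\theta_\alpha-\theta_\gamma)}(m_\alpha\partial_\alpha m_\gamma+m_\gamma\partial_\gamma m_\alpha)=2ig_\alpha\delta_{\alpha\gamma}.
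\end{align*}
For $w\in\C^r$, put $Y_w=\sum_j\big(\IM w_j\,X_{\RE\wF_j}-\RE w_j\,X_{\IM\wF_j}\big)$. It follows that
\begin{equation}\label{eq:Y}
d\xi_\alpha(Y_w)=g_\alpha B_\alpha^Tw,\qquad d\wF(Y_w)=Qw,\qquad\text{where } Q=\sum g_\alpha B_\alpha B_\alpha^T .
\end{equation}
The $p$-component of $Y_w$ is a linear combination of the active exponents.

\begin{proposition}\label{prop:liouville}
$\wZ$ is a symplectic submanifold of codimension $2r$. Its Liouville field is $\wV=V-Y_w$ with $w=Q^{-1}(V\wF)$, so its flow satisfies
\begin{equation}\label{eq:flow}
\dot\xi_\alpha=(Vm_\alpha)e^{i\theta_\alpha}-g_\alpha B_\alpha^Tw .
\end{equation}
There is a constant $R_0$ with $|\wV\wPsi-\wPsi|\le R_0$ on $\wZ$. Hence $\wW=\wZ\cap\{\wPsi\le R\}$ is a Liouville domain completing to $\wZ$ for every $R>R_0$.
\end{proposition}

\begin{proof}
The vector $b$ has positive distance from each proper subspace spanned by some of the $B_\alpha$. So there is $c>0$ such that, at every point of $\wZ$, the $B_\alpha$ with $m_\alpha\ge c$ span $\R^r$. For these $\alpha$, the number $g_\alpha$ has a positive lower bound. Hence $Q$ is positive definite on $\wZ$, and $Q^{-1}$ is bounded.

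The vectors $Y_w$ form the symplectic orthogonal of $\ker d\wF$. By \eqref{eq:Y}, they are also a complement to it. So $\wZ$ is symplectic, and the symplectic projection of $V$ to $T\wZ$ is as stated.

Lemma \ref{lem:q} gives $|g_\alpha-m_\alpha|\le\epsilon$ and $|Vm_\alpha-m_\alpha|\le6\epsilon$. Therefore $V\wF$ and $\sum g_\alpha e^{-i\theta_\alpha}B_\alpha$ stay a bounded distance from $b$ on $\wZ$. In particular, $w$ is bounded. By \eqref{eq:flow},
\[
\wV\wPsi=\sum Vm_\alpha-\RE\Big(\big(\textstyle\sum g_\alpha e^{-i\theta_\alpha}B_\alpha\big)^Tw\Big)=\wPsi+O(1).
\]
So the flow is complete, and every trajectory in $\{\wPsi>R_0\}$ escapes to infinity.
\end{proof}

\section{Computation of the skeleton}\label{sec:skeleton}

In this section, we show that $\Lambda$ is the set of points of $\wZ$ with bounded forward trajectory. We first check that it is invariant. We then reduce every bounded trajectory to a gradient line on the complement of a real hyperplane arrangement.

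\begin{lemma}\label{lem:invariant}
If $(\sigma,s)$ is bounded, then $\wZ\cap\eL_{\sigma,s}$ is a compact Lagrangian with corners. It is invariant under the Liouville flow in both directions.
\end{lemma}

\begin{proof}
On $\eL_{\sigma,s}$, we have $\xi_\alpha=s_\alpha m_\alpha$ for $\alpha\in\sigma$, and the other $\xi_\alpha$ vanish in a neighbourhood. So $\wF=b$ becomes a real system of $r$ equations. It is transverse to every face, as one sees by differentiating in the active directions. Its solution set has dimension $n-r$, and $\lambda$ vanishes on it. It is compact because $\xi$ lies in the closure of a bounded chamber.

The field $V-Y_w$ is defined wherever $Q$ is invertible. On $\eL_{\sigma,s}$, the vector $w$ is real and $X_{\IM\xi_\alpha}=-\xi_\alpha\partial_\alpha$. So the field is given there by
\[
\dot\theta=0,\qquad \dot p=\sum_{\alpha\in\sigma}\big(p_\alpha-\xi_\alpha B_\alpha^Tw\big)\alpha .
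\]
Since $\xi_\alpha=0$ when $p_\alpha=0$, it is tangent to every face of $\eL_{\sigma,s}$.
\end{proof}

\begin{lemma}\label{lem:arrangement}
Let $X_\sigma=\{\xi\in(\Cs)^\sigma:\sum B_\alpha\xi_\alpha=b\}$, with a Riemannian metric invariant under complex conjugation. Let $\phi=\sum\phi_\alpha(|\xi_\alpha|)$, where $\phi_\alpha'>0$, $\phi_\alpha''<0$ and $\phi_\alpha(0^+)=-\infty$. Then an ascending gradient line of $\phi$ that is defined and bounded for all positive times eventually lies in a bounded real chamber.
\end{lemma}

\begin{proof}
Since $B$ and $b$ are real, the vector $i\IM\xi$ is tangent to $X_\sigma$. The derivative of $\phi$ along it is $\sum\phi_\alpha'\,(\IM\xi_\alpha)^2/|\xi_\alpha|$. So all critical points are real.

On each real chamber, $\phi$ is strictly concave and has at most one critical point. An unbounded chamber has none, because $\phi$ increases along a recession direction. At a critical point, the Hessian is negative definite on real tangent vectors and positive definite on imaginary ones. The real locus is invariant under the flow, so it agrees with the local stable manifold there.

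Along the given line, $\phi$ increases and the $|\xi_\alpha|$ are bounded. Hence no $\xi_\alpha$ approaches zero, and the line stays in a compact subset of $X_\sigma$. It therefore converges to a critical point, and eventually lies in its local stable manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Proposition \ref{prop:liouville} and Lemma \ref{lem:invariant}, it remains to show that a bounded forward trajectory meets $\Lambda$.

If $\alpha$ is inactive at a point, then $dq_\alpha(Y_w)=0$ there by Lemma \ref{lem:q}. So at a point with $q_\alpha=3\epsilon$, we have $\dot q_\alpha=Vq_\alpha\ge2\epsilon$. Thus an active element stays active, and the active set is eventually a constant cone $\sigma$. From then on, $\dot p\equiv p$ modulo $\spn\sigma$. Boundedness forces $p\in\spn\sigma$. Since $\sigma$ is a face of a cone containing $p$, we get $p\in\sigma$.

Consider the convex set of $p\in\sigma$ with $p_\alpha>\epsilon$ for all $\alpha\in\sigma$. On it, Lemma \ref{lem:q} gives $q_\alpha=p_\alpha+c_\alpha$ for $\alpha\in\sigma$, with constants $|c_\alpha|\le\epsilon$, and $Vq_\alpha=p_\alpha$. Hence $p_\alpha=\pi_\alpha(|\xi_\alpha|)$ along the trajectory, where $\pi_\alpha=\mu^{-1}-c_\alpha$. This function is concave and increasing on $(0,\infty)$, with $\pi_\alpha(0^+)\ge2\epsilon$. So the functions defined by $\phi_\alpha'(t)=\pi_\alpha(t)/t$ satisfy the hypotheses of Lemma \ref{lem:arrangement}. Equation \eqref{eq:flow} becomes
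\[
\dot\xi_\alpha=g_\alpha\Big(\phi'_\alpha(|\xi_\alpha|)\frac{\xi_\alpha}{|\xi_\alpha|}-B_\alpha^Tw\Big),\qquad\alpha\in\sigma .
\]
This is the gradient flow of $\phi$ on $X_\sigma$ for the metric $\sum|d\xi_\alpha|^2/g_\alpha$, in which $g_\alpha$ is a function of $|\xi_\alpha|$. By Lemma \ref{lem:arrangement}, $\xi$ eventually lies in a bounded chamber. The trajectory is then in the corresponding $\eL_{\sigma,s}$.
\end{proof}

\section{Adapted K\"ahler potentials}\label{sec:potentials}

In this section, we compare $\wZ$ with $Z_\beta$. Write $z=e^{\rho+i\theta}$. A function $\varphi(\rho)$ with positive definite Hessian is strictly plurisubharmonic, and $-d^c\varphi=\langle d\varphi,d\theta\rangle$. An example is $\log\Psi$, where $\Psi=\sum_{\alpha\in A}|x_\alpha|$.

\subsection{The Liouville structure of an affine variety}
Call a function on a smooth affine variety \emph{tame} if it is exhausting, strictly plurisubharmonic, and definable in the real exponential field outside a compact set. The potential that defines the standard Liouville structure in \cite[\S4b]{Seidel} is tame if one uses a Fubini--Study metric. The next lemma shows that any tame function will do. Its proof is the usual curve selection argument, as in \cite{Durfee}.

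\begin{lemma}\label{lem:tame}
If $\varphi_0,\varphi_1$ are tame, then the critical points of all $\varphi_t=(1-t)\varphi_0+t\varphi_1$, $t\in[0,1]$, lie in one compact set. So for large $c$, the sets $\{\varphi_t\le c\}$ form a deformation of Liouville domains.
\end{lemma}

\begin{proof}
The real exponential field is o-minimal \cite{Wilkie}. If the claim failed, there would be a definable curve $(t(\tau),z(\tau))$ of critical points with $z(\tau)\to\infty$; see \cite{vdD}. The functions $\varphi_0(z(\tau))$ and $\varphi_1(z(\tau))$ are definable and tend to $+\infty$. So both eventually have positive derivative, which contradicts $d\varphi_{t(\tau)}(\dot z)=0$.
\end{proof}

\begin{remark}\label{rem:general}
Systems with fixed Newton polytopes that are non-degenerate in the sense of \cite{Khov} form a connected family with a simultaneous normal crossings compactification. It is standard that they all define deformation equivalent Liouville manifolds: the construction of \cite[\S4b]{Seidel} applies with parameters.

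The degenerate systems lie in an algebraic hypersurface $\{\Delta=0\}$. For a split system, $\Delta$ evaluates to a non-zero exponential sum in $\beta$, because the $h_\alpha$ are independent. So $Z_\beta$ is non-degenerate for all large $\beta$. For any system with $\Delta(B,b)\ne0$, it is non-degenerate for arbitrarily large $\beta$, by analyticity in $\beta$.
\end{remark}

\subsection{The inner region}
Fix $R>R_0$, and a closed ball $D\subset N_\R$ whose interior contains $\{\wPsi\le R+1\}$. We specify a K\"ahler structure through the Legendre transform of its potential, as in \cite{Gui}. Put $\delta=\beta^{-2}$, choose $\psi$ with $\psi'(t)=\log(\mu(t)+\delta e^t)$, and let
\[
G=\sum_{\alpha\in A}\big(\beta h_\alpha q_\alpha+\psi(q_\alpha)\big).
\]

\begin{lemma}\label{lem:G}
For large $\beta$, the Hessian of $G$ is positive definite on $D$. Embed $T\times D$ in $M_{\Cs}$ by $\rho=dG(p)$. Then $|x_\alpha|\ge m_\alpha$, and $|x_\alpha|\to m_\alpha$ in $C^1(D)$ as $\beta\to\infty$.
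\end{lemma}

\begin{proof}
For $c\in\R^A$, let $H_c=\sum c_\alpha p_\alpha$. Since $C_0$ is simple, for $c/\beta$ close to $h$ the polytope $\{u:\langle\alpha,u\rangle\le c_\alpha\}$ has normal fan $\Sigma$ and support function $H_c$. Then $H_c$ is convex, and $\partial_\alpha H_c\le c_\alpha$ almost everywhere for every $\alpha\in A$.

Fix $p\in D$ and take $c_\alpha=\beta h_\alpha+\psi'(q_\alpha(p))=\beta h_\alpha+O(\log\beta)$. At this point,
\[
dG=d(H_c*\zeta),\qquad \Hess G=\Hess(H_c*\zeta)+\sum\psi''(q_\alpha)\,dq_\alpha^2 .
\]
The first term of the Hessian is semidefinite. The second is definite, because $\psi''>0$ and $\sum q_\alpha\alpha=p$. Since $\log|x_\alpha|=\partial_\alpha G-\beta h_\alpha$, we also get
\begin{equation}\label{eq:modulus}
|x_\alpha|\le m_\alpha+\delta e^{q_\alpha}.
\end{equation}

Where $p_\alpha>\epsilon$, Lemma \ref{lem:q} shows that \eqref{eq:modulus} is an equality, and the claims follow. Near any other point, $m_\alpha=0$ and $|x_\alpha|=O(\delta)$. To bound the derivative there, use the inequality $\mu'^2\le2\|\mu''\|_\infty\,\mu$, valid for non-negative functions on $\R$. For $t\ge0$, it gives
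\[
\psi''\le1+\frac{\mu'}{\mu+\delta}=O(\delta^{-1/2}).
\]
So $\Hess G=O(\beta)$, and $d|x_\alpha|=|x_\alpha|\Hess G(\alpha,\cdot)=O(\beta^{-1})$.
\end{proof}

\begin{proposition}\label{prop:inner}
For large $\beta$, the set $W=Z_\beta\cap\{\Psi\le R\}$ with the form $-d^c\log\Psi$ is a Liouville domain, deformation equivalent to $\wW$.
\end{proposition}

\begin{proof}
The set $\{\Psi\le R+1\}$ is convex in $\rho$. It contains $dG(0)$ and misses $dG(\partial D)$, so it lies in the image of the interior of $D$. On that image, $\lambda=-d^c\varphi_1$, where $\varphi_1$ is the Legendre transform of $G$.

Put $F=\sum B_\alpha x_\alpha$. For $t\in[0,1]$, consider the subsets of $T\times D$ given by
\[
(1-t)\wF+tF=b,\qquad (1-t)\wPsi+t\Psi\le R .
\]
Being a symplectic submanifold with outward pointing Liouville field is an open condition on the $1$-jets of these defining functions. By Lemma \ref{lem:G} and Proposition \ref{prop:liouville}, it holds for all $t$ once $\beta$ is large. This deforms $(\wW,\lambda)$ to $(W,-d^c\varphi_1)$.

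It remains to replace $\varphi_1$ by $\varphi_0=\log\Psi$. On a thin collar $\{R\le\Psi\le R'\}\subset Z_\beta$, the Liouville field of $\varphi_1$ strictly increases both $\varphi_0$ and $\varphi_1$. Let $f$ be a smooth convex function vanishing on $(-\infty,\log R]$, and put
\[
\widehat\varphi_t=(1-t)\varphi_0+t\varphi_1+f(\varphi_0)\qquad\text{on }Z_\beta\cap\{\Psi\le R'\}.
\]
These functions are strictly plurisubharmonic and have no critical points in the collar. If $f(\log R')$ is large enough, there is $c$ such that, for all $t$, we have $\widehat\varphi_t<c$ on $W$ and $\widehat\varphi_t>c$ on $\{\Psi=R'\}$. So the sets $\{\widehat\varphi_t\le c\}$ form a deformation of Liouville domains. For $t=0,1$, they are obtained from $(W,-d^c\varphi_t)$ by adding a cobordism without critical points, which is trivial.
\end{proof}

\subsection{The outer region}
Let $L=\max_{\alpha\in A}l_\alpha$. This function is proper, $C_0=\{L\le0\}$, and
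\[
\beta L(u)\le\log\Psi\le\beta L(u)+\log|A| .
\]
Choose $\eta>0$ such that $L>3\eta$ on the closure of every outer cell. Define
\begin{equation}\label{eq:Theta}
\Theta(u)=\frac1\kappa\Big(\log\sum_{\alpha\in A}e^{\kappa l_\alpha(u)}+|u-u_*|^2\Big),\qquad |u_*|<1 .
\end{equation}
Its Hessian is bounded above and below by positive constants, and $\Theta\ge L$. Fix $\kappa$ so large that $\Theta\le L+\eta/4$ on $\{L\le3\eta\}$.

For a cell $C$, let $u_C$ be the minimum point of $\Theta$ on $\aff C$, and let $a_C=d\Theta(u_C)\in TC^\perp$. We use Huh's theorem \cite[Theorem 1]{Huh}: on a smooth closed subvariety $U$ of a torus, of pure dimension, a general invariant $1$-form has exactly $(-1)^{\dim U}\chi(U)$ zeros, all non-degenerate. The map $u_*\mapsto(u_C,a_C)$ is an open embedding into $\aff C\times TC^\perp$. So we can fix $u_*$ such that, for every cell $C$:
\begin{itemize}
\item $u_C\notin\overline C\setminus C$;
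\item the function $\langle a_C,\log|y|\rangle$ on $Z_C/G_C$ has exactly $n_C$ critical points, all non-degenerate.
\end{itemize}
This function is pluriharmonic, so each critical point has index $n-r-\dim C$. Call $C$ \emph{critical} if it is outer and $u_C\in C$. These are the cells in Theorem \ref{thm:main}(ii).

Let $\widetilde{\max}$ be a regularised maximum, equal to $\max$ when its arguments differ by at least $1$. Put
\[
\varphi=\widetilde{\max}\big(\log\Psi,\ 2\beta(\Theta(u)-\eta)\big),\qquad u=\rho/\beta .
\]
For large $\beta$, we have $\varphi=\log\Psi$ where $L\le\eta$, and $\varphi=2\beta(\Theta-\eta)$ where $L\ge3\eta$. The function $\varphi$ is tame, and it has $W$ as a sublevel set in $Z_\beta$. Its differential in $\rho$ is a convex combination of $d\log\Psi$ and $2\,d\Theta(u)$.

\begin{lemma}\label{lem:critical}
In Lemma \ref{lem:limit}, suppose that $z_k$ is a critical point of $\varphi|_{Z_{\beta_k}}$ and that $\Psi(z_k)\to\infty$. Then $C$ is critical, $u_k'\to u_C$ along a subsequence, and $y$ is a critical point of $\langle a_C,\log|y|\rangle$ on $Z_C$.
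\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit}(3), we have
\begin{equation}\label{eq:small}
d\varphi_{z_k}(v)=o(|d\varphi_{z_k}|)\quad\text{uniformly for unit vectors }v\in T_yZ_C .
\end{equation}
Since $\Psi(z_k)\to\infty$, we have $0\notin E_1$. Every limit point of $d\log\Psi_{z_k}$ is a convex combination of the exponents in $E_1$.

Suppose first that $L(u_k)\le3\eta$ along a subsequence. We may assume that $u_k\to u_\infty\in\overline C$. Then $C$ is inner, so choose $u_0\in\overline C\cap C_0$.
\begin{itemize}
\item If $L(u_\infty)<\eta$, then $\varphi=\log\Psi$ near $z_k$ for large $k$. Take $v=u'_{k_0}-u_0$ for a fixed $k_0$. For $\alpha\in E_1$, we have $\langle\alpha,v\rangle\ge l_\alpha(u'_{k_0})>0$.
\item If $L(u_\infty)\ge\eta$, take $v=u_\infty-u_0$. Then $\langle\alpha,v\rangle\ge\eta$ for $\alpha\in E_1$, and $d\Theta(u_\infty)(v)\ge\Theta(u_\infty)-\Theta(u_0)\ge3\eta/4$.
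\end{itemize}
In both cases, $v\in TC$ and $d\varphi_{z_k}(v)$ has a positive lower bound for large $k$. Since $d\varphi_{z_k}$ is bounded, this contradicts \eqref{eq:small}.

So $L(u_k)>3\eta$ and $d\varphi_{z_k}=2\,d\Theta(u_k)$ for large $k$. Suppose that $|u_k|\to\infty$ along a subsequence. Fix $\bar u\in C$, and let $v_k\in TC$ be the unit vector along $u_k'-\bar u$. The bounds on $\Hess\Theta$ give $d\Theta(u_k)(v_k)\ge c\,|d\Theta(u_k)|$ for some $c>0$ and all large $k$. This again contradicts \eqref{eq:small}.

We may thus assume that $u_k\to u_\infty\in\overline C$. By \eqref{eq:small}, $d\Theta(u_\infty)$ vanishes on $T_yZ_C\supset TC$. Hence $u_\infty=u_C$, this point lies in $C$, and $y$ is critical. Finally, $C$ is outer: a point $u_0\in\overline C\cap C_0$ would give
\[
3\eta\le L(u_C)\le\Theta(u_C)\le\Theta(u_0)\le\eta/4 . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:outer}
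For large $R$, and then large $\beta$, one can modify $\varphi|_{Z_\beta}$ on a compact set disjoint from $W$, keeping it tame, so that the following holds. Its critical set in $\{\Psi\ge R\}$ consists of $n_C$ Morse--Bott tori of dimension $d=\dim C$ for each critical cell $C$. The stable manifold of each torus is a Lagrangian diffeomorphic to $(S^1)^d\times\R^{n-r-d}$.
\end{proposition}

\begin{proof}
Let $C$ be critical. Split $M_{\Cs}=G_C\times G'$, so that $Z_C=G_C\times U$ with $U\cong Z_C/G_C$. Let $y_0\in U$ be one of the $n_C$ critical points. Choose a small ball $O\subset U$ around $y_0$, a small ball $O_C\subset TC$ around $0$, and a holomorphic retraction $O'\to O$ from a neighbourhood $O'$ of $y_0$ in $G'$.

Let $\mathcal N\subset Z_\beta$ be the set of points $e^{\beta u_C}ty'$ with $t\in G_C$, $v=\beta^{-1}\log|t|\in O_C$ and $y'\in O'$. By Lemma \ref{lem:critical}, for large $R$ and $\beta$, all critical points in $\{\Psi\ge R\}$ lie in these finitely many disjoint sets $\mathcal N$. Otherwise, a sequence of exceptions with $R,\beta\to\infty$ would contradict that lemma.

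The equations of $\mathcal N$ say that $(y'^\alpha)$ lies in a linear space depending holomorphically on $t$. This space is $O(e^{-c\beta})$-close to $K_C$ for some $c>0$, because $u_C+O_C$ is relatively compact in $C$. By transversality and the implicit function theorem, the retraction identifies $\mathcal N$ biholomorphically with the set of pairs $(t,y)$ with $v\in O_C$ and $y\in O$. By Cauchy's estimates, after shrinking the balls, the displacement from $y'$ to $y$ is exponentially small in $C^2$ in the coordinates $(\log t,y)$. So in these coordinates, $\varphi$ is exponentially $C^2$-close to
\[
\varphi_C=2\beta\big(\Theta(u)-\eta\big),\qquad u=u_C+v+\beta^{-1}\log|y| .
\]
This function is invariant under the compact subtorus of $G_C$. Its critical points are given by
\[
d\Theta(u)|_{TC}=0,\qquad d\Theta(u)\circ d\log|y|=0\ \text{ on }T_yO .
\]
These equations are smooth in $(v,y,\beta^{-1})$. At $\beta^{-1}=0$, their only solution is $(0,y_0)$, and the Jacobian there is block triangular and invertible. So for large $\beta$, there is exactly one solution, and it tends to $(0,y_0)$. Outside any fixed neighbourhood of $(0,y_0)$, the norm $|d\varphi_C|$ has a positive lower bound independent of large $\beta$.

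At the solution, the Hessian in $(v,y)$ has a positive definite $v$-block of order $\beta$ and bounded mixed terms. Its $y$-block tends to twice the Hessian of $\langle a_C,\log|y|\rangle$. So we obtain a Morse--Bott torus of index $n-r-d$.

Now replace $\varphi$ by $\varphi+f\cdot(\varphi_C-\varphi)$, where $f(v,y)$ is a fixed cut-off function equal to $1$ near $(0,y_0)$. The change is exponentially small in $C^2$, while the Levi form of $\varphi$ is bounded below by a constant times $\beta^{-1}$ on $\mathcal N$. So the new function is strictly plurisubharmonic, and its critical set in $\mathcal N$ is exactly this torus.

Near the torus, the K\"ahler structure is invariant under $(S^1)^d$, which acts freely and transitively on the torus. Hence the stable manifold is $(S^1)^d\times\R^{n-r-d}$. The Liouville flow multiplies the Liouville form by $e^t$ and keeps tangent vectors to the stable manifold bounded. So the form vanishes on the stable manifold, which is therefore Lagrangian.
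\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Smoothness is part of Lemma \ref{lem:limit}. By Lemma \ref{lem:tame}, the potential from Proposition \ref{prop:outer} defines the Liouville structure of $Z_\beta$. It has $W$ as a subdomain, and Proposition \ref{prop:inner} deforms $W$ to $\wW$.

By Gray's theorem, this deformation extends over the complementary cobordism. The extension only inserts a trivial collar and rescales the form there; see \cite[Chapter 11]{CE}. Afterwards, a bounded forward trajectory either stays in $\wW$, or enters the cobordism and converges to one of the critical tori. In the first case it lies in $\Lambda$, by part (i). This proves (ii).

If the system is star-shaped, the cobordism has no critical points and is trivial. This proves (iii).
\end{proof}

\section{Combinatorics of the skeleton}\label{sec:combi}

In this section, we specialise to split systems and then verify that the systems in Theorem \ref{thm:examples} are star-shaped.

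\subsection{Split systems}
Let $S_j(u)\subset A_j\cup\{0\}$ be the set of elements on which $l_\alpha(u)$ is maximal. The space $\ini_{l(u)}K$ is annihilated by the $r$ truncated equations, which involve only the coordinates in $S_j(u)$. If some $S_j(u)$ is a singleton, this space misses $(\Cs)^E$. Otherwise, the truncated equations are independent and cut it out.

Hence $\Pi=\{u:|S_j(u)|\ge2\text{ for all }j\}$, and its cells are labelled by the tuples $(S_j)$. A point $u_0$ lies in the closure of the cell with label $(S_j)$ exactly when $S_j(u_0)\supset S_j$ for all $j$.

Choose a base point in each $S_j$. The differences between the other elements of $S_j$ and the base point, taken over all $j$, are linearly independent, since the $h_\alpha$ are independent. So $Z_C/G_C$ is a finite cover of a product of pairs of pants, each of Euler characteristic $\pm1$. It follows that $n_C\ge1$ is the index of the lattice generated by these differences in its saturation.

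\begin{proof}[Proof of Theorem \ref{thm:split}]
(i) A pair $(\sigma,s)$ is bounded exactly when $\sigma$ is transversal and all signs are positive. On $\eL_{\Sigma'}$, we have $\xi_\alpha=m_\alpha$ for all $\alpha$. So the equations of $\wZ$ there say that $p\in\mathcal S$, which forces the cone containing $p$ to be transversal. The equations of $\mathcal S$ are independent by \eqref{eq:diagonal}.

(ii) Let $U_\sigma\subset N_\R$ be the open set where all elements of $\sigma$ are active, and put $\Lambda(\sigma)=\Lambda\cap(T\times U_\sigma)$. At each point of $\Lambda$, the active set is transversal. So these sets form an open cover, and $\Lambda(\tau)\subset\Lambda(\sigma)$ for $\sigma\subset\tau$.

Write $\bar p$ for the class of $p$ modulo $\spn\sigma$. The open star of $\sigma$ is parametrised by $\bar p$ and the numbers $p_\alpha>0$, $\alpha\in\sigma$. Where these numbers all exceed $\epsilon$, Lemma \ref{lem:q} shows that $q_\alpha-p_\alpha$ for $\alpha\in\sigma$, and $q_\gamma$ for $\gamma\notin\sigma$, depend only on $\bar p$. Hence
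\[
p\mapsto\big(\bar p,(m_\alpha)_{\alpha\in\sigma}\big)
\]
is a diffeomorphism $U_\sigma\to(N_\R/\spn\sigma)\times\R_{>0}^\sigma$. It takes each cone $\tau\supset\sigma$ to $(\tau/\sigma)\times\R^\sigma_{>0}$. In these coordinates, $\mathcal S$ is given by
\[
\sum_{\alpha\in\sigma_j}m_\alpha=1-\sum_{\gamma\in A_j\setminus\sigma}m_\gamma(\bar p),\qquad j=1,\dots,r .
\]
The right-hand sides equal $1$ at $\bar p=0$. They are non-increasing along rays, since $Vm_\gamma\ge0$. So they are all positive precisely on a star-shaped open neighbourhood $O_\sigma$ of $0$. Normalising each tuple $(m_\alpha)_{\alpha\in\sigma_j}$ to have sum $1$ identifies $\Lambda(\sigma)$ with the product of $\eL_{\Sigma'/\sigma}\cap(\sigma^\perp\times O_\sigma)$ and $r$ open simplices.

(iii) A skeleton has the same \v{C}ech cohomology as its domain, so $\chi(\Lambda)=\chi(W)$. Every outer vertex is critical, and tori of positive dimension have Euler characteristic zero. The formula therefore follows from Proposition \ref{prop:outer}.

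As the $P_j$ span, no closed cell contains a line. So the closure of an outer cell contains a vertex, which is outer. If the system is not star-shaped, we conclude that $\chi(Z_\beta)\neq\chi(\Lambda)$. The converse is Theorem \ref{thm:main}(iii).
\end{proof}

\subsection{Star-shaped systems}
Auxiliary elements do not affect the cells of $\Pi$. If we add them with sufficiently large $h_\alpha$, every inner cell remains inner. So we may ignore them when checking that a system is star-shaped.

The following criterion needs neither reflexivity nor a Calabi--Yau condition.

\begin{lemma}\label{lem:nef}
Consider a split system without auxiliary elements. Suppose that there are convex functions $\psi_1,\dots,\psi_r$, linear on the cones of $\Sigma$, with $\psi_j=1$ on $A_j$ and $\psi_j=0$ on $A\setminus A_j$. Then the system is star-shaped.
\end{lemma}

\begin{proof}
Let $u\in\Pi$, and let $k_j\ge0$ be the maximum of $l_\alpha(u)$ over $A_j\cup\{0\}$. Let $H$ be the support function of $C_0$. Then $H'=H+\sum k_j\psi_j$ is the support function of a polytope $C'$ with normal fan $\Sigma$. For $\alpha\in A_j$, we have $H'(\alpha)\le h_\alpha+k_j$, with equality exactly when $\alpha$ defines a facet of $C_0$.

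It follows that $u\in C'$, and that each non-zero $\alpha\in S_j(u)$ defines a facet of $C'$ containing $u$. So $\bigcup_j(S_j(u)\setminus\{0\})$ is a cone of $\Sigma$. Any point $u_0$ of the dual face of $C_0$ satisfies $S_j(u_0)\supset S_j(u)$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Remark \ref{rem:general}, it suffices to find a star-shaped system with the required Newton polytopes, with general $(B,b)$ if it is not split.

(i) Let $A_j$ consist of the non-zero lattice points of the summand $\nabla_j$ of the nef partition. Take $h$ close to the constant $1$, so that $\Sigma$ refines the fan over the faces of $\conv(\nabla_1,\dots,\nabla_r)$. By Borisov's duality \cite{Borisov}, the support functions of the summands of the dual nef partition satisfy the hypothesis of Lemma \ref{lem:nef}.

(ii) Translate $P$ so that it contains $0$, and let $A$ consist of its non-zero lattice points. Choose general real $B_\alpha$ and $b$, so that any $r$ of these vectors are independent. By Lemma \ref{lem:initial}, $u\in\Pi$ exactly when the first block $E_1(u)$ of the pattern of $l(u)$ has more than $r$ elements. The cell of $u$ is then determined by $E_1(u)$. So it suffices that every maximal cell of the subdivision of $P$ induced by $h$ has $0$ as a vertex.

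Suppose first that $h\equiv1$ and $0\notin E_1(u)$. The exponents in $E_1(u)$ take a common value $c>1$ at $u$, and $E_1(u/c)=E_1(u)\cup\{0\}$. So the maximal cells are pyramids with apex $0$. For independent $h_\alpha$ close to $1$, the subdivision refines this one, and its maximal cells still have $0$ as a vertex.

(iii) Use homogeneous coordinates $z_0,\dots,z_n$, and let $I=\{0,r+1,\dots,n\}$. Consider the split system
\[
\sum_{i\ne j}\big(e^{-\beta h_{ij}}z_i/z_j\big)^{d_j}=1,\qquad j=1,\dots,r,
\]
with independent $h_{ij}$ such that $0<h_{ij}<1$ for $i\in I$ and $h_{ij}>1$ for $i\notin I$. Its Newton polytopes are translates of $d_j$ times the standard simplex.

Let $u\in\Pi$, and put $\nu=\max_{i\in I}u_i$. Choose $j\notin I$ with $u_j$ maximal. If $u_j\ge\nu$, then $S_j(u)=\{0\}$, which is impossible. So $u_j<\nu$ for all $j\notin I$. Put
\[
\nu_j=\max_{i\in I}(u_i-h_{ij})\in(\nu-1,\nu).
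\]
For $i\notin I$, we have $u_i-h_{ij}<\nu-1<\nu_j$. Thus $S_j(u)$ consists of the monomials with $i\in I$ that attain $\nu_j$, and possibly the constant term.

Let $u_0$ be obtained from $u$ by replacing $u_j$ with $\nu_j$ for each $j\notin I$. Since $\nu_i-\nu_j<1<h_{ij}$ for distinct $i,j\notin I$, we have $u_0\in C_0$. By construction, $S_j(u_0)\supset S_j(u)$ for all $j$. So the cell of $u$ is inner.
\end{proof}

\end{document}
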